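# A short proof of the Hayut–Müller theorems on sealed trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayut and Müller proved that if κ is weakly compact and there is no non-domestic premouse, then there is a sealed κ-tree with exactly κ⁺ branches. We derive this from condensation and weak covering by one pressing-down argument: of any two nontrivial branches of our tree, one computes the other. This bounds the number of branches and, by mutual genericity, seals the tree. Neither the iterability of limit models nor the forcing absoluteness of the stack of mice is needed. The same tree gives their theorem on strongly sealed trees below a Woodin cardinal, now for every regular uncountable κ.

## 1. Introduction

Throughout, κ is a regular uncountable cardinal of V. A *κ-tree* has height κ and levels of size less than κ. "Branch" means cofinal branch. A tree is *normal* if every node splits, every node has extensions on all higher levels, and nodes on limit levels are determined by their predecessors.

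Consider three conditions on a set forcing ℙ:

- (i) ℙ×ℙ does not collapse κ;
- (ii) ℙ×ℙ forces cf κ > ω;
- (iii) ℙ adds no sets of reals.

Following [HM], a normal tree of height κ is *sealed* if no forcing satisfying (i)–(iii) adds a branch to it. It is *strongly sealed* if no set forcing that forces cf κ > ω adds a branch to it.

**Theorem 1.** *Suppose that κ is weakly compact and there is no non-domestic premouse. Then there is a normal κ-tree with exactly κ⁺ branches to which no forcing satisfying (ii) adds a branch. In particular, the tree is sealed.*

This tree has no perfect subtree, since otherwise Add(κ,1) would add a branch. So the Perfect Subtree Property at a weakly compact cardinal yields a non-domestic premouse. This is the source of the lower bound $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}_{\mathbb R}$ in [HM].

**Theorem 2.** *Suppose that there is no proper class inner model with a Woodin cardinal, and let K be the core model. Then there is a strongly sealed κ-tree with exactly $|(\kappa^+)^K|$ branches. If κ is weakly compact, this number is κ⁺.*

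### Previous results

Hayut and Müller [HM] proved Theorem 1 for forcings satisfying all of (i)–(iii), and Theorem 2 for κ ≥ ℵ₂. I know of no other proof of either. Related trees in models L[A] appear in [PS] and [GH].

The proof of Theorem 1 in [HM] identifies each branch. It forms a direct limit along the branch and shows that the limit is a sound, countably iterable premouse projecting to κ. The maximality of the stack of mice then places the limit in the stack. For sealing, it uses the theorem of Neeman and Steel [NS] that forcings satisfying (i)–(iii) do not change the stack.

### What is new

Our proof of Theorem 1 omits all of these steps. They are replaced by Lemma 4, an elementary ZFC lemma that compares two branches with each other. Inner model theory only supplies κ⁺ structures whose collapsed hulls are comparable. For this we quote condensation and weak covering, as [HM] also does. Conditions (i) and (iii) become unnecessary. Our tree is a set of sequences ordered by inclusion, so there is no tree order to verify.

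For Theorem 2 we do form a direct limit, and a short argument from the inductive definition of K shows that it is a level of K. Here [HM] uses Schindler's lemma [GSS, Lemma 3.5], which needs κ ≥ ℵ₂ in the model where it is applied. Our argument covers κ = ω₁, which [HM] left open, as well as forcings after which κ < ℵ₂.

### Borrowed ideas

Trees of collapsed hulls go back to Solovay's Kurepa tree in L [Je]. From [HM] I take the use of hulls of mice at closure points and the use of finite sets to obtain splitting. That paper also uses Fodor's lemma, to compare the limit models of branches that carry the same subset of κ. Comparison by reflection, and the use of ℙ×ℙ, are suggested by the treatment of the stack in [JSSS] and [NS].

## 2. The tree

Sections 2 and 3 use only ZFC. A *structure* is a transitive set equipped with ∈ and one further predicate. "Elementary" means fully elementary.

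A structure $Q$ is a *β-structure* if β is the largest cardinal of $Q$ and some surjection $h:\beta\to Q$ is definable over $Q$ without parameters. If $\pi:P\to Q$ is an elementary map between structures and $\pi(\alpha)=\beta$, then $P$ is an α-structure if and only if $Q$ is a β-structure. We call π a *lift from α to β* if in addition α < β and $\pi\restriction\alpha=\mathrm{id}$.

For a β-structure $Q$, with $h$ as above, let
$$C_Q=\{\alpha<\beta : h[\alpha]\prec Q\text{ and }h[\alpha]\cap\beta=\alpha\}.$$
For $\alpha\in C_Q$, let $Q_\alpha$ be the transitive collapse of $h[\alpha]$. The set $C_Q$ is closed in β, by taking unions of elementary chains. It is unbounded if β is a regular uncountable cardinal, by the usual closure argument.

The *trace* of $Q$ is the function $t_Q$ on β given by
$$t_Q(\alpha)=\begin{cases}Q_\alpha&\text{if }\alpha\in C_Q,\\ 0&\text{otherwise.}\end{cases}$$
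Part (a) of the next lemma shows that it does not depend on $h$.

**Lemma 3.** *Let $Q$ be a β-structure.*

*(a) A map $\pi:P\to Q$ is a lift from α to β if and only if $\alpha\in C_Q$, $P=Q_\alpha$, and π is the inverse of the collapse.*

*(b) If $\alpha\in C_Q$, then $t_{Q_\alpha}=t_Q\restriction\alpha$.*

*Proof.* (a) If $\alpha\in C_Q$, then $\beta\in h[\alpha]$ because β is definable. So the inverse of the collapse is a lift. Conversely, let π be a lift. The formula defining $h$ defines over $P$ a surjection $\bar h:\alpha\to P$, and $\pi\circ\bar h=h\restriction\alpha$. Hence $h[\alpha]=\operatorname{ran}\pi\prec Q$ and $h[\alpha]\cap\beta=\pi[\alpha]=\alpha$.

(b) Keep this notation and let γ < α. The elementary map π carries $\bar h[\gamma]$ isomorphically onto $h[\gamma]$, and $\bar h[\gamma]\cap\alpha=h[\gamma]\cap\beta$. So $\gamma\in C_P$ if and only if $\gamma\in C_Q$, and in that case $P_\gamma=Q_\gamma$. ∎

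Given a nonempty set $\mathcal F$ of κ-structures, define
$$T(\mathcal F)=\{t_N\restriction\gamma : N\in\mathcal F,\ \gamma<\kappa\},$$
ordered by inclusion. We regard its branches as functions on κ.

Each $t_N$ with $N\in\mathcal F$ is a branch, and these branches are distinct. Indeed, $t_N$ determines which formulas with parameters from κ hold in $N$. This determines $N$, since $N$ is transitive and each of its elements is definable from such parameters.

Let $b$ be any branch, in V or in a generic extension, and put $C_b=\{\alpha:b(\alpha)\neq0\}$. This set is closed in κ. Call $b$ *short* if $C_b$ is bounded and *long* otherwise. A short branch is a node followed by zeros, so it lies in V. By Lemma 3(b),
$$b\restriction\beta=t_{b(\beta)}\qquad\text{for all }\beta\in C_b. \tag{1}$$
So for α < β in $C_b$ we have $b(\alpha)=b(\beta)_\alpha$, and there is a unique lift
$$\pi^b_{\alpha\beta}:b(\alpha)\to b(\beta).$$
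By uniqueness, these maps commute. The range of $\pi^b_{\alpha\beta}$ is $h[\alpha]$, where $h$ is the surjection of $b(\beta)$. So if β is a limit point of $C_b$, then $b(\beta)$ is the increasing union of these ranges.

**Making the tree normal.** Let $T^*(\mathcal F)$ consist of the pairs $(t,s)$ with $t\in T(\mathcal F)$ and $s$ a finite subset of $\operatorname{dom}t$. Put $(t,s)\le(t',s')$ if $t\subseteq t'$ and $s=s'\cap\operatorname{dom}t$. This tree is normal, and it is a κ-tree if $T(\mathcal F)$ is. In any model where cf κ > ω, its branches correspond to the pairs $(b,s)$ with $b$ a branch of $T(\mathcal F)$ and $s\subseteq\kappa$ finite.

It therefore suffices to prove both theorems for trees $T(\mathcal F)$, ignoring normality.

## 3. Comparing two branches

Call $\mathcal F$ *linear* if, whenever $N,N'\in\mathcal F$ and $\alpha\in C_N\cap C_{N'}$, the structures $N_\alpha$ and $N'_\alpha$ are equal or one is an element of the other.

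Let $c$ be a long branch, let $\alpha\in C_c$, and let $P\in c(\alpha)$ be an α-structure. For β > α in $C_c$, the image $\pi^c_{\alpha\beta}(P)$ is a β-structure. The maps $\pi^c_{\beta\beta'}$ restrict to lifts between these images. By Lemma 3 their traces cohere, so
$$c*P=\bigcup\{t_{\pi^c_{\alpha\beta}(P)} : \beta\in C_c,\ \beta>\alpha\}$$
is a function on κ. We say that $c$ *computes* each function of the form $c*P$.

A long branch $c$ computes at most $|\kappa|$ functions. All of them belong to every transitive model of ZFC that contains $c$.

**Lemma 4.** *Let $\mathcal F$ be linear. Work in V or in a generic extension in which cf κ > ω. Of any two distinct long branches of $T(\mathcal F)$, one computes the other.*

*Proof.* Let $b\ne c$ be long. Choose a club $D\subseteq C_b\cap C_c$ of order type cf κ, lying above a point where $b$ and $c$ differ. By (1), $b(\beta)\neq c(\beta)$ for all $\beta\in D$. By linearity and symmetry, we may assume that $b(\beta)\in c(\beta)$ for stationarily many $\beta\in D$.

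If such a β is a limit point of $D$, then $b(\beta)\in\operatorname{ran}\pi^c_{\alpha\beta}$ for some $\alpha\in D\cap\beta$. Apply Fodor's lemma, identifying $D$ with cf κ. We get a single $\alpha\in D$ that works for all β in an unbounded set $B\subseteq D$.

Let $\beta\in B$, and write $b(\beta)=\pi^c_{\alpha\beta}(P)$. Then $\pi^c_{\alpha\beta}$ restricts to a lift $P\to b(\beta)$ from α to β. By Lemma 3(a),
$$P=b(\beta)_\alpha=b(\alpha).$$
Thus $\pi^c_{\alpha\beta}(b(\alpha))=b(\beta)$ for every $\beta\in B$. By (1), $c*b(\alpha)=b$. ∎

**Proposition 5.** *Let $\mathcal F$ be a linear set of κ-structures with $|\mathcal F|=\kappa^+$. Then $T(\mathcal F)$ has exactly κ⁺ branches, and no forcing satisfying (ii) adds a branch to it.*

*Proof.* The $t_N$ are κ⁺ distinct long branches. There are at most $|T(\mathcal F)|\le\kappa^+$ short branches. A long branch $b$ equals or computes at most κ of the $t_N$, so by Lemma 4 some $t_N$ computes $b$. Hence there are at most $\kappa^+\cdot\kappa=\kappa^+$ long branches.

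Suppose that ℙ satisfies (ii) and $p$ forces that $\dot b$ is a branch not in V. Let $G\times H$ be generic for ℙ×ℙ and contain $(p,p)$. The branches $\dot b^G$ and $\dot b^H$ are new, hence long. By Lemma 4 in $V[G\times H]$, they are equal or one computes the other. So one of them lies in $V[G]\cap V[H]$. By mutual genericity this intersection is V, a contradiction. ∎

## 4. Proof of Theorem 1

We write $N\lhd W$ if $N$ is a proper initial segment, or *level*, of the premouse $W$. We use these basic facts (see [St2]).

- Levels of $W$ are sound and are elements of $W$.
- A sound $N$ has a surjection from $\rho_\omega(N)$ onto $N$ that is definable from a parameter.
- Elementary maps preserve premousehood, soundness and projecta, in both directions.
- No extender on the sequence of $N$ is indexed at a cardinal of $N$.

We quote two theorems, both also used in [HM].

**Condensation** ([St2, Theorem 5.1]; for Jensen indexing, [JSSS, §1]). *Let $N$ be a sound, countably iterable premouse without superstrong extenders. Let $\pi:H\to N$ be elementary, with critical point $\alpha=\rho_\omega(H)$. Then either $H\lhd N$, or the sequence of $N$ has an extender $E$ with index α and $H\lhd\mathrm{Ult}_0(N,E)$.*

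**Weak covering** ([JSSS, Lemmas 3.1 and 5.1], using [ANS]). *Suppose that there is no non-domestic premouse and κ is weakly compact. Then the sound, countably iterable premice that extend $K^c|\kappa$ and have projectum κ form a chain. Its union $S$ is a premouse of height κ⁺.*

The levels of $S$ are countably iterable. They have no superstrong extenders, since they are domestic.

Call a level $N$ of a premouse *good* if it is passive, its largest cardinal is κ, and $\rho_\omega(N)=\kappa$. We need three observations.

First, a good level is a κ-structure. Fix a formula that defines a surjection $\kappa\to N$ from some parameter, and use the $<_N$-least parameter that works.

Second, if a level $M$ of height greater than κ projects to κ, then the next level $N$ is good. It is passive and contains a surjection $\kappa\to M$, so its largest cardinal is κ. As $N$ is the rudimentary closure of $M\cup\{M\}$, that surjection yields a definable surjection $\kappa\to N$. Thus $\rho_\omega(N)\le\kappa$, and equality holds because $N$ is sound and κ is a cardinal.

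Third, if $N$ is good and $\alpha\in C_N$, then $\rho_\omega(N_\alpha)=\alpha$ by elementarity. So the lift $N_\alpha\to N$ has the form required for condensation.

*Proof of Theorem 1.* Let $\mathcal F$ be the set of good levels of $S$. These are cofinal in $S$, so $|\mathcal F|=\kappa^+$.

Let $N\in\mathcal F$ and $\alpha\in C_N$. Since κ is a limit cardinal of $N$, elementarity shows that α is a limit of cardinals of $N$. So no extender is indexed at α, and condensation gives $N_\alpha\lhd N\lhd S$. Of two distinct levels of $S$, one is an element of the other. Hence $\mathcal F$ is linear.

For infinite γ < κ, the nodes of $T(\mathcal F)$ of length γ are functions from γ into $H(|\gamma|^+)$. As κ is inaccessible, $T(\mathcal F)$ is a κ-tree. Proposition 5 completes the proof. ∎

## 5. Proof of Theorem 2

Assume that there is no proper class inner model with a Woodin cardinal. This assumption persists to set-generic extensions. The core model K exists, is iterable, and is the same in all these extensions [JS]. If κ is weakly compact, then $(\kappa^+)^K=\kappa^+$ [SS, Theorem 3.1], which gives the last sentence of the theorem.

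In this section we use Mitchell–Steel indexing. The sources [St1] and [SS] build K below a measurable cardinal, an assumption removed in [JS]. As in [HM], we use this theory for the K of [JS].

We need Steel's inductive definition of K. A premouse is *properly small* if it has a largest cardinal and no Woodin cardinal. A phalanx $(\bar Q,\bar R,\bar\kappa)$ *embeds* into a phalanx $(Q,R,\kappa)$ if there are elementary maps $\sigma:\bar Q\to Q$ and $\tau:\bar R\to R$ that agree below $\bar\kappa$, with $\tau(\bar\kappa)=\kappa$. The following holds in V and in every set-generic extension. It needs only that κ is a cardinal of K.

**Inductive definition of K** ([St1, §6]). *There is a class $\mathcal Q$ of premice, depending only on κ, with the following property. Let $R$ be a sound, properly small premouse that agrees with K below κ and has $\rho_\omega(R)=\kappa$. Then $R\lhd K$ if and only if, for all $Q\in\mathcal Q$, every countable phalanx that embeds into $(Q,R,\kappa)$ is $(\omega_1+1)$-iterable.*

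In the terminology of the sources, $\mathcal Q$ consists of the properly small premice that agree with K below κ and are β-strong for all K-cardinals β < κ. An $R$ as above is a level of K exactly when it is κ-strong ([St1, 6.4]; see the paragraph after [SS, Lemma 3.1.3]). The forward direction is then [St1, 6.11] together with copying. The reverse direction is [St1, 6.14], restated as [SS, Lemma 3.1.2], with the bad iteration tree reflected to a countable hull as in its proof. We will not use the definition of $\mathcal Q$.

Let $\mathcal F$ be the set of good levels of K that have no Woodin cardinal. Since K has no Woodin cardinal, this includes all sufficiently high good levels below $(\kappa^+)^K$. So $|\mathcal F|=|(\kappa^+)^K|$.

**Lemma 6.** *$T(\mathcal F)$ is a κ-tree.*

*Proof.* By Lemma 3(b), a node $t_N\restriction\gamma$ that is not constantly zero is determined by γ and $N_\alpha$, where $\alpha=\max(C_N\cap(\gamma+1))$. So it suffices to show that, for each α < κ, there are fewer than κ structures $N_\alpha$. Condensation leaves two cases.

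Suppose that $N_\alpha\lhd N$. Then $N_\alpha$ is a level of $K|\kappa$ with largest cardinal α. But α is not the largest cardinal of $K|\kappa$, since otherwise it would be definable in $N$ and so belong to $h[\alpha]$. Hence the levels with largest cardinal α are bounded in $K|\kappa$.

Suppose that $N_\alpha\lhd\mathrm{Ult}_0(N,E)$, where $E$ is the extender of K with index α. The image of $\operatorname{crit}E$ is a cardinal of this ultrapower greater than α, so $N_\alpha$ lies below it. Below that image, the ultrapower agrees with $\mathrm{Ult}_0(K|\alpha,E)$. The latter has size $|\alpha|$ and does not depend on $N$. ∎

**Lemma 7.** *In any set-generic extension in which cf κ > ω, every long branch $b$ of $T(\mathcal F)$ equals $t_R$ for some $R\in\mathcal F$.*

*Proof.* Work in the extension. The direct limit $R$ of the system $(b(\alpha),\pi^b_{\alpha\beta})$ is well-founded because cf κ > ω. Take it to be transitive, with limit maps $\pi_\alpha:b(\alpha)\to R$. Since each $\pi^b_{\alpha\beta}$ is a lift from α to β, each $\pi_\alpha$ is a lift from α to κ. So $R$ is a κ-structure, and $t_R=b$ by Lemma 3 and (1).

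For each $\alpha\in C_b$, choose $N^\alpha\in\mathcal F$ with $(N^\alpha)_\alpha=b(\alpha)$. Composing $\pi_\alpha^{-1}$ with the lift $b(\alpha)\to N^\alpha$ gives an elementary map
$$e_\alpha:\operatorname{ran}\pi_\alpha\to N^\alpha$$
that fixes κ and all ordinals below α. Hence $R$ is a passive, sound, properly small premouse with $\rho_\omega(R)=\kappa$. It agrees with K below each $\alpha\in C_b$, and so below κ.

Let $Q\in\mathcal Q$, and let $(\sigma,\tau)$ embed a countable phalanx into $(Q,R,\kappa)$. Since cf κ > ω, there is $\alpha\in C_b$ with $\operatorname{ran}\tau\subseteq\operatorname{ran}\pi_\alpha$. Then $(\sigma,e_\alpha\circ\tau)$ embeds the same phalanx into $(Q,N^\alpha,\kappa)$. As $N^\alpha\lhd K$, the forward direction of the inductive definition shows that this phalanx is $(\omega_1+1)$-iterable. The reverse direction now gives $R\lhd K$. Thus $R\in\mathcal F$. ∎

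*Proof of Theorem 2.* By Lemma 6, $T(\mathcal F)$ is a κ-tree, so it has at most κ short branches. By Lemma 7, its long branches are exactly the $t_N$ for $N\in\mathcal F$, both in V and in every set-generic extension in which cf κ > ω. So it has exactly $|(\kappa^+)^K|$ branches, and no such extension adds one. The normal tree $T^*(\mathcal F)$ is as required. ∎
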